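\documentclass{amsart}
\calclayout
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{$F$-rationality of subvarieties of bounded excess}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The excess of a subvariety of a product of projective spaces is an integer $e$, read off from its Chow class, which vanishes exactly for multiplicity-free subvarieties. We show that pseudo-rational singularities are $F$-rational once the characteristic exceeds a bound that depends only on $e$. In particular, for projective varieties of bounded degree, the theorem of Hara and Mehta--Srinivas holds with a bound that is independent of the dimension. We also show that a Cohen--Macaulay subvariety whose singularities are rational in codimension $e$ has rational singularities everywhere, in characteristic $0$ or above the same bound. The case $e=0$ is the rationality and $F$-rationality of multiplicity-free subvarieties, due to Brion and Larson.
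\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field, and let $Y$ be a $d$-dimensional integral subvariety of $\PP^{a_1}\times\dotsb\times\PP^{a_n}$ over $k$. The Chow class of $Y$ is recorded by its \emph{multidegrees}
$$c_{\bb}(Y)=\deg\big(H_1^{b_1}\dotsb H_n^{b_n}\smallfrown[Y]\big),\qquad |\bb|=b_1+\dotsb+b_n=d,$$
where $H_i$ is the hyperplane class of the $i$th factor. We set $c_\bb(Y)=0$ if some $b_i$ is negative. When every multidegree is $0$ or $1$, $Y$ is called \emph{multiplicity-free}, and the Chow class alone forces $Y$ to have good singularities.

\begin{proposition}[\cite{Brion,Larson}]\label{prop:BL}
A multiplicity-free subvariety is normal and Cohen--Macaulay. Its singularities are rational in characteristic $0$ and $F$-rational in positive characteristic.
\end{proposition}

We ask what the Chow class says about the singularities of an arbitrary subvariety. Let $\uu_1,\dotsc,\uu_n$ be the standard basis of $\mathbb{Z}^n$, and define the \emph{excess} of $Y$ to be
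$$e(Y)=\max_{|\bb|=d+1}\ \sum_{i=1}^n\max\{c_{\bb-\uu_i}(Y)-1,\,0\}.$$
Thus $e(Y)=0$ if and only if $Y$ is multiplicity-free. A subvariety of degree $\delta$ in a single projective space has excess $\delta-1$. A hypersurface of multidegree $(\delta_1,\dotsc,\delta_n)$, with all $\delta_i\ge1$, has excess $\sum(\delta_i-1)$. If all multidegrees of $Y$ are at most $m$, then $e(Y)\le(m-1)\min\{n,d+1\}$.

Following \cite{LT}, we call $Y$ \emph{pseudo-rational} at a point $y$ if $\mathcal{O}_{Y,y}$ is normal and Cohen--Macaulay, and $H^0(X,\omega_X)=\omega_{Y,y}$ for every proper birational map $X\to\Spec\mathcal{O}_{Y,y}$ with $X$ normal. In characteristic $0$, this means that $Y$ has a rational singularity at $y$. Smith proved that $F$-rational singularities are pseudo-rational \cite{Smith}. The converse is false. Hara and Mehta--Srinivas proved that a rational singularity in characteristic $0$ becomes $F$-rational modulo all large primes \cite{Hara98,MS}, but the primes that must be excluded depend on the singularity. For multiplicity-free varieties, no prime is excluded in any dimension. Our main result says that this uniformity extends to every value of the excess.

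\begin{theorem}\label{thm:main}
For each $e\ge0$ there is an integer $p_0(e)$, with $p_0(0)=1$, which has the following property. Let $U$ be an open subset of a subvariety of excess at most $e$ in any product of projective spaces over $k$. If $k$ has characteristic $p>p_0(e)$, then the following are equivalent:
\begin{enumerate}
\item $U$ has $F$-rational singularities;
\item $U$ has pseudo-rational singularities;
\item $U$ is Cohen--Macaulay, and it is pseudo-rational at each point of codimension at most $e$.
\end{enumerate}
If $k$ has characteristic $0$, then \textup{(2)} and \textup{(3)} are equivalent.
\end{theorem}

The bound $p_0(e)$ does not depend on $d$, on $n$, or on the $a_i$. When $e=0$, condition (3) is just the Cohen--Macaulay property, which Brion proved, and we recover the rest of Proposition~\ref{prop:BL}. To our knowledge, the implication $(2)\Rightarrow(1)$ is new even for hypersurfaces in a single projective space. A Gorenstein singularity is pseudo-rational exactly when it is canonical, and $F$-rational exactly when it is strongly $F$-regular, so the case $n=1$ gives the following.

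\begin{corollary}
In characteristic $p>p_0(\delta-1)$, a projective variety of degree at most $\delta$, of any dimension, is $F$-rational on every open set where it is pseudo-rational. In particular, a hypersurface of degree at most $\delta$ with canonical singularities is strongly $F$-regular.
\end{corollary}

We also obtain a uniform version of Hara and Yoshida's comparison of test ideals with multiplier ideals \cite{HY}. The definitions are recalled in Section~\ref{ssec:ideals}.

\begin{corollary}\label{cor:ideals}
Fix an integer $\delta$ and a rational number $t>0$. If the characteristic of $k$ is large enough in terms of $\delta$ and $t$, then $\tau(\fa^t)=\mathcal{J}(\fa^t)$ for every nonzero ideal $\fa\subseteq k[x_1,\dotsc,x_N]$ generated by polynomials of degree at most $\delta$. Neither $N$ nor the number of generators affects the bound.
\end{corollary}

The examples in Section~\ref{sec:examples} show that Theorem~\ref{thm:main} is sharp in three respects. The codimension in (3) cannot be lowered, the Cohen--Macaulay hypothesis cannot be dropped, and $p_0$ cannot be made to depend only on the largest multidegree. Our proof does not give an explicit value of $p_0(e)$ for $e>0$.

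\medskip

The proof begins with Larson's idea of pushing the test module forward along projections with one-dimensional fibers \cite{Larson}, which adapts Brion's method. We combine it with passage to generic fibers to reduce to varieties of bounded degree over imperfect fields. These still have unbounded dimension. The small subalgebra theorem of Ananyan and Hochster \cite{AH}, together with a base change theorem of Carvajal-Rojas and St\"abler \cite{CRS}, then reduces us to a bounded family, where Hara's theorem applies. The implication $(3)\Rightarrow(2)$ uses Koll\'ar's torsion-freeness theorem \cite{Kollar} and a lower bound on the excess of a variety with a nonzero canonical form.

Other dimension-free results on equations of bounded degree appear in \cite{AH,ESS,KZ}. Explicit bounds on $p$ for isolated graded singularities were given in \cite{FW,BS}, and we borrow their method in Lemma~\ref{lem:fibers}.

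\section{Examples of varieties of bounded excess}\label{sec:examples}

This section first describes how the excess behaves under projecting and slicing, and then gives the examples promised above.

\subsection{Tools}

Throughout the paper, $K$ is a finitely generated extension of $k$, and varieties are integral and quasi-projective. Let $Y=\Spec R$ be a $d$-dimensional closed subvariety of $\A^{a_1}\times\dotsb\times\A^{a_n}$ over $K$, with function field $L$, and set $N=\sum a_i$. The multidegrees and excess of $Y$ are those of its closure in $\prod\PP^{a_i}$. The degree of $Y$ is that of its closure in $\PP^N$.

Let $V_i$ be the space of linear forms on the $i$th factor. A \emph{frame of type $\bb$} is a transcendence basis of $L/K$ consisting of $b_i$ elements of $V_i$ for each $i$.

\begin{proposition}\label{prop:frames}
The multidegree $c_\bb(Y)$ is the maximum of $[L:K(t)]$ over all frames $t$ of type $\bb$, and it is $0$ if there are none. A general frame attains the maximum. Moreover, $\deg Y\le\sum_\bb c_\bb(Y)$.
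\end{proposition}

\begin{proof}
The first part follows the argument of \cite[Proposition 2.5]{Larson}. A frame $t$ defines a map $Y\to\A^d$ which is finite and flat of degree $[L:K(t)]$ over a dense open set. For general $\lambda\in K^d$, the fiber over $\lambda$ therefore contributes $[L:K(t)]$ to the intersection number of the closure $\overline Y$ with the hyperplanes $t_j=\lambda_j$. All other contributions are nonnegative \cite[Theorem 12.2]{Fulton}. General hyperplanes have no common point on $\overline Y\setminus Y$, so for them there are no other contributions.

The cone over $\overline Y$ in $\prod\A^{a_i+1}$ has degree $\sum_\bb c_\bb(Y)$ \cite{vdW}. As $Y$ is an affine linear section of this cone, the last claim follows from B\'ezout's inequality.
\end{proof}

Let $V_i'\subset V_i$ be a hyperplane, and let $x\in V_i\setminus V_i'$. Replacing $V_i$ by $V_i'$ gives a product of affine spaces of dimension $N-1$. The closure $Z$ of the image of $Y$ in this product is called a \emph{projection} of $Y$. If $x$ is transcendental over $K$, then the generic fiber $Y_x=\Spec(R\otimes_{K[x]}K(x))$ is a subvariety of the smaller product over $K(x)$, called a \emph{slice} of $Y$.

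\begin{proposition}\label{prop:monotone}
If a projection $Y\to Z$ is birational, then $e(Z)\le e(Y)$. Every slice satisfies $e(Y_x)\le e(Y)$. If $K'$ is the algebraic closure of $K$ in $L$, then the multidegrees and the degree of $\Spec K'R$ over $K'$ are at most those of $Y$.
\end{proposition}

\begin{proof}
Because $K$ is infinite, the maxima in Proposition~\ref{prop:frames} are attained by linear forms with coefficients in $K$, even over a larger base field. Such a frame for $Z$ or for $\Spec K'R$ is a frame for $Y$. Adding $x$ to such a frame for $Y_x$ gives a frame for $Y$, so $c_\bb(Y_x)\le c_{\bb+\uu_i}(Y)$.
\end{proof}

We say that $Y$ is \emph{irredundant} if none of its projections is birational. To study such varieties, choose a basis of each $V_i$, and call the resulting $N$ functions \emph{coordinates}. Let $B$ be a set of coordinates which is a transcendence basis. For each coordinate $x\notin B$, define the \emph{fundamental circuit}
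$$\Gamma(x)=\{x'\in B\cup\{x\}:(B\cup\{x\})\setminus\{x'\}\text{ is a transcendence basis}\}.$$
Then $x$ is algebraic over the field generated by $\Gamma(x)\setminus\{x\}$.

\begin{proposition}\label{prop:irredundant}
There is a function $D(e)$ such that, if $Y$ is irredundant and $e(Y)\le e$, then $\deg Y\le D(e)$ and $N-d\le\log_2(e+1)$. In particular, if $e=0$, then $Y=\A^N$.
\end{proposition}

\begin{proof}
Set $r=N-d$. Every multidegree is at most $e+1$, so $[L:K(B)]\le e+1$. No coordinate lies in the field generated by the others, so $[L:K(B)]\ge2^r$. This bounds $r$.

Assume that $r>0$. No frame generates $L$, since otherwise some projection would be birational. Hence every nonzero multidegree is at least $2$. Let $x\notin B$, and let $\bb$ count the elements of $B\cup\{x\}$ in each factor. If $\Gamma(x)$ meets $V_i$, then $c_{\bb-\uu_i}(Y)\ge2$. So $\Gamma(x)$ meets at most $e$ of the $V_i$.

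It follows that the set $I$ of indices $i$ such that $V_i$ meets some fundamental circuit has size at most $re$. If $i\notin I$, then the coordinates outside $V_i$ have transcendence degree $d-a_i$, so every frame has $b_i=a_i$. Thus, if $c_\bb(Y)\ne0$, the vector $(a_i-b_i)_i$ is nonnegative, has sum $r$, and is supported on $I$. Proposition~\ref{prop:frames} gives $\deg Y\le(e+1)(re)^r$.
\end{proof}

\subsection{Examples}

\begin{example}
Let $f\in k[x_1,\dotsc,x_n]$ be irreducible, of degree $\delta_i\ge1$ in $x_i$, and set $e=\sum(\delta_i-1)$. Suppose that the singular locus of $V(f)$ has codimension greater than $e$ in $V(f)$. By Theorem~\ref{thm:main}, $V(f)$ has rational singularities in characteristic $0$, and it is strongly $F$-regular in characteristic $p>p_0(e)$. The total degree of $f$ is unrestricted. For $e=0$, these are results of \cite{BMW} and \cite{CDNS}.
\end{example}

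\begin{example}
For $e\ge2$, let $Y\subseteq\PP^{e+1}$ be the cone over a smooth hypersurface of degree $e+1$ in $\PP^e$. Then $Y$ is Cohen--Macaulay and has excess $e$. Its only singular point has codimension $e$ and is not pseudo-rational. So the codimension in condition (3) cannot be lowered.
\end{example}

\begin{example}
Let $Y\subseteq(\A^1)^{2m+1}$ be the image of the finite map
$$(s,y_1,\dotsc,y_m)\mapsto(s^2,\,y_1,sy_1,\dotsc,y_m,sy_m).$$
A frame either consists of $s^2$ and one member of each pair $\{y_j,sy_j\}$, or of one whole pair and one member of each other pair. The corresponding multidegrees are $2$ and $1$, and it follows that $e(Y)=2$. This variety is smooth outside a subset of codimension $m$, along which it is not normal. So the Cohen--Macaulay hypothesis is needed in condition (3).
\end{example}

\begin{example}
Let $k$ have characteristic $p\ne3$. We construct a hypersurface of multidegree $(2,\dotsc,2)$ in $(\A^1)^{3p}$ which is pseudo-rational but not $F$-pure, and so not $F$-rational. Thus no single bound on $p$ works for all varieties with multidegrees at most $2$.

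Let $g$ be the equation of a smooth supersingular plane cubic through the three coordinate points, so that $g$ has degree $2$ in each variable. Let $g_1,\dotsc,g_p$ be copies of $g$ in disjoint sets of variables, and let $Y=V(f)$, where
$$f=\sum_{i=1}^p\prod_{j\ne i}g_j.$$
We have $f=ag_1+b$, where $a$ and $b$ are coprime polynomials in the other variables, so $f$ is irreducible. Let $\mm$ be the ideal of the origin. Supersingularity means that $g_i^{p-1}\in\mm^{[p]}$. Any product of $p-1$ of the summands of $f$ is divisible by some $g_i^{p-1}$. Hence $f^{p-1}\in\mm^{[p]}$, and $Y$ is not $F$-pure by Fedder's criterion \cite{Fedder}.

Let $\Omega$ be the standard volume form, and let $\theta_i$ be the Euler vector field in the variables of $g_i$. On $Y$ we have $\theta_if=-3\prod_{j\ne i}g_j$. So, for every $i$, the residue $\rho$ of $\Omega/f$, which generates $\omega_Y$, satisfies
$$\rho=-\tfrac13\,g_i\,\alpha_i|_Y,\qquad\text{where }\alpha_i=\frac{\iota_{\theta_i}\Omega}{g_1\dotsb g_p}.$$
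Let $W$ be the product of $p$ copies of the blow-up of $\A^3$ at the origin. The reduced preimage of $V(g_1\dotsb g_p)$ in $W$ is a simple normal crossings divisor, along which each $\alpha_i$ has logarithmic poles.

Let $X\to Y$ be proper and birational with $X$ normal, and let $E$ be a prime divisor on $X$. The rational map $X\dashrightarrow W$ is defined at the generic point of $E$. So $\alpha_i$ has at most a simple pole along $E$, and it has no pole unless some $g_j$ vanishes on $E$. In the latter case we take $i=j$. In both cases, $\rho$ is regular along $E$. Taking $X$ to be the normalization shows that the conductor is trivial, and we conclude that $Y$ is pseudo-rational.
\end{example}

\section{Proof of Theorem~\ref{thm:main}}

A variety $Y$ over $K$ is a localization of a variety over $k$. We may therefore view $\omega_Y$ as a subsheaf of the constant sheaf of rational differential forms of top degree over $k$, independently of $K$. For a proper birational map $\pi\colon X\to Y$, the trace map is then an inclusion $\pi_*\omega_X\subseteq\omega_Y$.

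In positive characteristic, the trace of Frobenius on $\omega_Y$ is induced by the Cartier operator $C$. Among the nonzero coherent subsheaves of $\omega_Y$ preserved by $C$ there is a smallest one, the \emph{test module} $\tau(\omega_Y)$. It commutes with localization and \'etale base change; see \cite[Section 2.5]{BST}. In characteristic $0$, we write $\tau(\omega_Y)$ for $\pi_*\omega_X$, where $\pi$ is a resolution. In both cases, set
$$\Q_Y=\omega_Y/\tau(\omega_Y).$$
Then $Y$ has $F$-rational singularities (rational singularities, in characteristic $0$) if and only if $Y$ is Cohen--Macaulay and $\Q_Y=0$.

Every projective birational map $\pi\colon X\to Y$ satisfies $\tau(\omega_Y)\subseteq\pi_*\omega_X$. We call $\pi$ a \emph{test model} if equality holds. Any projective birational map that factors through a test model is again a test model, so we may take $X$ to be normal. Projective birational maps are blow-ups of ideals. By extending ideals from an open cover and multiplying them, we see that the existence of a test model is a local question. We will prove the following statement.

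\begin{theorem}\label{thm:precise}
For each $e\ge0$ there is an integer $p_0(e)$, with $p_0(0)=1$, such that the following hold in characteristic $0$ and in characteristic $p>p_0(e)$. Let $Y$ be a subvariety of excess at most $e$ in a product of affine spaces over $K$. Then
\begin{enumerate}
\item[(a)] $Y$ has a test model, and
\item[(b)] every associated point of $\Q_Y$ has codimension at most $e$ in $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication $(1)\Rightarrow(2)$ is \cite{Smith}, and $(2)\Rightarrow(3)$ is clear. Assume (3), and apply Theorem~\ref{thm:precise} on the standard affine charts. By (a), $\Q_U$ vanishes at each point where $U$ is pseudo-rational. By (b), $\Q_U$ then has no associated points, so it is $0$. As $U$ is Cohen--Macaulay, this gives (1) in positive characteristic and (2) in characteristic $0$.
\end{proof}

Part (a) of Theorem~\ref{thm:precise} is trivial in characteristic $0$. In Sections~\ref{ssec:proj} and~\ref{ssec:degree}, we assume that $k$ has characteristic $p>0$.

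\subsection{Birational projections}\label{ssec:proj}

We use two consequences of the minimality of the test module. If $q\colon Y\to Z$ is proper and birational, then
\begin{equation}\label{eq:push}
\tau(\omega_Z)\subseteq q_*\tau(\omega_Y).
\end{equation}
If $\mathcal F$ is a nonzero coherent subsheaf of $\tau(\omega_Y)$, then, for some $m$,
\begin{equation}\label{eq:generate}
\tau(\omega_Y)=\mathcal F+C(\mathcal F)+\dotsb+C^m(\mathcal F).
\end{equation}

\begin{lemma}\label{lem:finite}
Let $\nu\colon Y'\to Y$ be finite and birational. Then $\nu_*\tau(\omega_{Y'})=\tau(\omega_Y)$, and $Y$ has a test model if and only if $Y'$ does. For $h\ge2$, $\Q_Y$ has an associated point of codimension $h$ if and only if $\Q_{Y'}$ does.
\end{lemma}

\begin{proof}
Locally on $Y$, there is a nonzero function $c$ with $c\,\nu_*\tau(\omega_{Y'})\subseteq\tau(\omega_Y)$. The first claim follows from \eqref{eq:push} and from \eqref{eq:generate} applied to $c\,\tau(\omega_{Y'})$. The second follows because any birational model of $Y$ is dominated by one that maps to $Y'$. For the third, we use the exact sequence
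$$0\to\nu_*\Q_{Y'}\to\Q_Y\to\omega_Y/\nu_*\omega_{Y'}\to0.$$
The last term has no associated points of codimension at least $2$, since $\omega_Y$ is torsion-free and $\nu_*\omega_{Y'}$ satisfies $S_2$.
\end{proof}

The next vanishing statement is the main step in Larson's proof \cite[Section 3]{Larson}, where it is obtained from alterations. It also follows from Serre vanishing.

\begin{lemma}\label{lem:vanish}
Let $q\colon Y\to Z$ be a projective birational map whose fibers have dimension at most $1$. Then $R^1q_*\tau(\omega_Y)=0$.
\end{lemma}

\begin{proof}
Write $q$ as the blow-up of an ideal $\mathfrak b$. The invertible sheaf $\mathfrak b\mathcal O_Y$ is relatively ample, so $\mathcal F=\mathfrak b^\ell\tau(\omega_Y)$ has $R^1q_*\mathcal F=0$ for large $\ell$. The same holds for the Frobenius pushforwards of $\mathcal F$. By \eqref{eq:generate}, a finite direct sum of these surjects onto $\tau(\omega_Y)$. The functor $R^1q_*$ is right exact on coherent sheaves because $R^2q_*=0$.
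\end{proof}

\begin{proposition}\label{prop:key}
Let $Y\to Z$ be a birational projection which forgets the coordinate $x$, and assume that $Z$ has a test model.
\begin{enumerate}
\item If $x$ is algebraic over $K$, or if the slice $Y_x$ has a test model, then $Y$ has a test model.
\item If $\Q_Y$ has a closed associated point, then so does $\Q_Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\overline Y$ be the closure of $Y$ in $Z\times\PP^1$, and let $q\colon\overline Y\to Z$ be the projection. Let $\pi\colon X\to\overline Y$ be any projective birational map such that $q\circ\pi$ is a test model of $Z$. Then
$$\tau(\omega_Z)\subseteq q_*\tau(\omega_{\overline Y})\subseteq q_*\pi_*\omega_X=\tau(\omega_Z),$$
so all of these sheaves are equal. Set $\mathcal G=\pi_*\omega_X/\tau(\omega_{\overline Y})$. By Lemma~\ref{lem:vanish},
\begin{equation}\label{eq:key}
q_*\mathcal G=0\qquad\text{and}\qquad q_*\Q_{\overline Y}=q_*\omega_{\overline Y}/\tau(\omega_Z)\subseteq\Q_Z.
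\end{equation}
A nonzero subsheaf of $\Q_Y$ of finite length therefore pushes forward to a nonzero subsheaf of $\Q_Z$ of finite length. This proves (2).

If $x$ is algebraic over $K$, then $Y\to Z$ is finite, and (1) follows from Lemma~\ref{lem:finite}. Otherwise, $Y_x$ is the generic fiber of $\overline Y\to\PP^1$. Choose an ideal on $Y_x$ whose blow-up is a test model, extend it to $\overline Y$, and choose $X$ to dominate its blow-up. Then $\mathcal G$ vanishes on $Y_x$. So its support lies over finitely many closed points of $\PP^1$, and hence is finite over $Z$. Now \eqref{eq:key} implies that $\mathcal G=0$.
\end{proof}

\subsection{Varieties of bounded degree}\label{ssec:degree}

The following result provides the base case of our induction.

\begin{proposition}\label{prop:degree}
For each $\delta$ there are positive integers $p_1(\delta)$ and $s(\delta)$ with the following property. If $p>p_1(\delta)$, and $Y\subseteq\A^N_K$ has degree at most $\delta$, then $Y$ has a test model, and the associated points of $\Q_Y$ have codimension at most $s(\delta)$.
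\end{proposition}

We first treat a fixed number of variables, using the theorem of Hara and Mehta--Srinivas in the following form; see \cite[Theorem 5.2]{Hara01} and \cite{Hara98,MS}. Spread out a geometrically integral variety of characteristic $0$ and a resolution to a map $\pi\colon\mathcal X\to\mathcal Y$ over a finitely generated domain $A\supseteq\mathbb Z$. After inverting a nonzero element of $A$, we have $\pi_{\kappa*}\omega_{\mathcal X_\kappa}=\tau(\omega_{\mathcal Y_\kappa})$ for every map from $A$ to a finite field $\kappa$. By Lemma~\ref{lem:finite}, the variety need not be normal.

\begin{lemma}\label{lem:fixed}
If $p$ is large in terms of $s$ and $\delta$, then every geometrically integral hypersurface of degree at most $\delta$ in $\A^s_K$ has a test model.
\end{lemma}

\begin{proof}
We use Noetherian induction on the affine space over $\mathbb Z$ which parametrizes the equations. It suffices to consider a finitely generated domain $A$ and a polynomial $g\in A[y_1,\dotsc,y_s]$, and to prove the claim for all specializations $A\to K$ after inverting a nonzero element of $A$. If $A$ has positive characteristic, we exclude that prime. If the generic fiber of $\mathcal Y=V(g)$ is not a geometrically integral hypersurface, then we may assume that no fiber is.

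In the remaining case, take a projective $\pi\colon\mathcal X\to\mathcal Y$ as above, and write $\pi_*\omega_{\mathcal X/A}=J\omega_{\mathcal Y/A}$ for an ideal $J\subseteq A[y]$ containing $g$. We may assume that $\pi$ is a resolution on each fiber and that this description commutes with base change.

We use Fedder's description of the trace of Frobenius on a hypersurface: for an ideal $I$ containing $g$, the subsheaf $I\omega$ is preserved by $C$ if and only if $g^{p-1}I\subseteq I^{[p]}$. Suppose that $\pi_K$ is not a test model. Then there is such an ideal with $(g)\subsetneq I\subsetneq J_K$.

Choose a finitely generated $A$-subalgebra $A'\subseteq K$ and an ideal $I'\subseteq A'[y]$ which generates $I$ and satisfies $(g)\subseteq I'\subseteq J_{A'}$ and $g^{p-1}I'\subseteq I'^{[p]}$. By generic freeness, we may assume that $I'/(g)$, $J_{A'}/I'$, and $A'[y]/J_{A'}$ are free over $A'$. The first two are nonzero. Let $\kappa$ be the residue field at a maximal ideal of $A'$, which is finite. Then $I'_\kappa$ defines a nonzero proper subsheaf of $J_\kappa\omega_{\mathcal Y_\kappa}=\tau(\omega_{\mathcal Y_\kappa})$ which is preserved by $C$. This is a contradiction.
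\end{proof}

Let $G_1,\dotsc,G_s\in K[x_1,\dotsc,x_N]$ be forms of positive degree, and set $\eta=\sum\deg G_i$. We call this sequence \emph{strong} if it is a regular sequence and $V(G_1,\dotsc,G_s)$ is smooth at all of its points of codimension at most $\eta$.

\begin{lemma}\label{lem:fibers}
If $G_1,\dotsc,G_s$ is strong and $p>\eta(2\eta+1)$, then the map $G\colon\A^N\to\A^s$ is flat, and its geometric fibers are $F$-rational.
\end{lemma}

\begin{proof}
Flatness holds for any homogeneous regular sequence. To study the fibers, we work over an algebraically closed field. If $N-s\le\eta$, then $V(G)$ is smooth at the origin, so the $G_i$ are linear and there is nothing to prove.

Otherwise, restrict to a general linear subspace of dimension $m=s+\eta+1\le2\eta+1$, with coordinate ring $S$ and homogeneous maximal ideal $\mm$. By Bertini's theorem, $T=S/(G_1,\dotsc,G_s)$ is a complete intersection which is smooth away from the origin. Let $\mathfrak c\subseteq S$ be generated by the $G_i$ and the maximal minors of their Jacobian matrix. It is generated in degrees at most $\eta$ and contains a power of $\mm$, so it contains $\mm^{m\eta}$.

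Choose a componentwise maximal $\mathbf t$ such that $u=G^{\mathbf t}=\prod G_i^{t_i}$ is not in $\mm^{[p]}$. Then $t_i\le p-1$ and $G_iu\in\mm^{[p]}$ for all $i$. Suppose that $t_1<p-1$, and set $\mathbf t'=(t_1+1,t_2,\dotsc,t_s)$. Derivations preserve $\mm^{[p]}$, so differentiating $G^{\mathbf t'}$ gives
$$\sum_{i:\,t_i'>0}t_i'\,\frac{G^{\mathbf t'}}{G_i}\,\frac{\partial G_i}{\partial x_j}\in\mm^{[p]}\qquad\text{for all }j.$$
By Cramer's rule, every maximal minor multiplies $(t_1+1)u$ into $\mm^{[p]}$. Hence $\mathfrak cu\subseteq\mm^{[p]}$. But there is a monomial $v$ with $uv\notin\mm^{[p]}$ and
$$\deg v=m(p-1)-\deg u\ge(m-\eta)(p-1)\ge m\eta,$$
a contradiction. The same argument applies to each index, so $t_i=p-1$ for all $i$, and $T$ is $F$-pure \cite{Fedder}. Its $a$-invariant $\eta-m$ is negative and its singularity is isolated, so $T$ is $F$-rational \cite{FW}.

Given a point $c\in\A^s$, consider the cone in $\A^{N+1}$ with equations $G_i=c_iz^{\deg G_i}$. The quotient of its coordinate ring by a regular sequence of linear forms is $T$. So the cone is $F$-rational at the origin \cite[Theorem 4.2]{HH}. The locus where it is not $F$-rational is closed and invariant under scaling, and is therefore empty. The open subset $z\ne0$ is isomorphic to $G^{-1}(c)\times\mathbb G_m$, so $G^{-1}(c)$ is $F$-rational.
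\end{proof}

A form has a \emph{$\sigma$-collapse} over a field if it is a sum of at most $\sigma$ products of two forms of positive degree with coefficients in that field. We need the following results of Ananyan and Hochster. They hold over algebraically closed fields, with bounds that are independent of the field and of the number of variables.
\begin{enumerate}
\item[(AH1)] Let $V=V_{(1)}\oplus\dotsb\oplus V_{(\delta)}$, where $V_{(j)}$ is a space of forms of degree $j$. There is a $\sigma$, depending only on the numbers $\dim V_{(j)}$, such that a homogeneous basis of $V$ is strong unless some nonzero form in $V$ has a $\sigma$-collapse \cite[Theorem A(b)]{AH}.
\item[(AH2)] If an ideal is generated by $c$ forms of degree $j$, then the number of generators of any intersection of its minimal primes is bounded in terms of $c$ and $j$ \cite[Theorems D(b) and E(b)]{AH}.
\end{enumerate}
Slicing forces us to work over imperfect fields, so we must descend collapses from $\overline K$ to $K$. Quantitative results of this kind appear in \cite{BDLZ}. In large characteristic there is a short proof.

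\begin{lemma}\label{lem:descent}
Given $j\ge2$, $m$, and $\sigma$, there is a $\sigma'$ such that the following holds if $p$ is large in terms of $j$, $m$, and $\sigma$. Let $F_1,\dotsc,F_m\in K[x_1,\dotsc,x_N]$ be linearly independent forms of degree $j$. If a nonzero $\overline K$-linear combination of them has a $\sigma$-collapse over $\overline K$, then a nonzero $K$-linear combination has a $\sigma'$-collapse over $K$.
\end{lemma}

\begin{proof}
We begin with an observation. Suppose that a set of codimension $c$ is cut out by forms of degree $\ell$ over $K$, and let $W$ be one of its components of codimension $c$, with the reduced structure. Then $W$ is a component of the zero set of $c$ such forms, so $\deg W\le\ell^c$. If $p>\ell^c$, then a general linear Noether normalization of $W$ is separable, so $W$ is geometrically reduced.

Write $F_a=\sum a_iF_i$, and let $\Sigma_a$ be the cone where all partial derivatives of $F_a$ vanish. A $\sigma$-collapse of $F_a$ shows that $\Sigma_a$ has codimension at most $2\sigma$. So the locus where the Jacobian matrix of the $F_i$ has rank less than $m$ has codimension at most $2\sigma$. By the observation, it has a geometrically reduced component $W$ of codimension at most $2\sigma$.

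A linear relation among the rows of the Jacobian matrix over $K(W)$ gives a rational map $W\dashrightarrow\PP^{m-1}$. It is defined at some point of $W(K^{\mathrm{sep}})$; let $a$ be the image of this point. The fiber over $a$ lies in $\Sigma_a$, so $\Sigma_a$ has codimension at most $2\sigma+m$. The same is true for the Galois conjugates of $a$. Their span is defined over $K$, so it contains a nonzero vector $a'\in K^m$, which is a linear combination of at most $m$ conjugates. Intersecting the corresponding cones shows that $\Sigma_{a'}$ has codimension at most $m(2\sigma+m)$.

Apply the observation to $\Sigma_{a'}$, and let $P\subseteq K[x]$ be the ideal of the resulting component. Then $P\overline K[x]$ is radical, and (AH2) bounds its number of generators. So $P$ is generated by a bounded number $\sigma'$ of forms. The partial derivatives of $F_{a'}$ lie in $P$ and have degree $j-1$. For $p>j$, Euler's formula gives a $\sigma'$-collapse of $F_{a'}$ over $K$.
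\end{proof}

\begin{lemma}\label{lem:subalgebra}
There is an integer $s(\delta)$ such that, if $p$ is large in terms of $\delta$, every nonconstant $f\in K[x_1,\dotsc,x_N]$ of degree at most $\delta$ lies in the subalgebra generated by a strong sequence of at most $s(\delta)$ forms of degree at most $\delta$.
\end{lemma}

\begin{proof}
We run the algorithm of \cite{AH} over $K$. Start with the span $V$ of the homogeneous components of $f$ of positive degree. If a homogeneous basis of $V$ is not strong, then (AH1) and Lemma~\ref{lem:descent} give a nonzero form in $V$ with a $\sigma'$-collapse over $K$. Extend this form to a homogeneous basis, replace it by the at most $2\sigma'$ factors in its collapse, and let the span of the result be the new $V$. We still have $f\in K[V]$.

Each step lowers $(\dim V_{(\delta)},\dotsc,\dim V_{(1)})$ in lexicographic order. The number $\sigma'$ depends only on this sequence, so each sequence has finitely many possible successors. There are finitely many starting sequences. By K\"onig's lemma, only finitely many sequences can ever occur. This bounds $\dim V$, and it shows that we have imposed only finitely many lower bounds on $p$.
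\end{proof}

The last ingredient is the main theorem of \cite{CRS}. Let $G\colon Y\to Y_0$ be a flat map of finite type and pure relative dimension with Cohen--Macaulay fibers, where $Y_0$ is reduced, $F$-finite, and Cohen--Macaulay. If the fibers are geometrically $F$-injective and the generic fibers are $F$-rational, then
\begin{equation}\label{eq:CRS}
\tau(\omega_Y)=\omega_G\otimes G^*\tau(\omega_{Y_0}).
\end{equation}
The hypotheses on the fibers hold if all geometric fibers are $F$-rational; see \cite[Proposition A.5]{DM}.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Let $Y=\Spec R$, and assume that $p>\delta$. By Proposition~\ref{prop:monotone} and Lemma~\ref{lem:finite}, we may replace $K$ by its algebraic closure $K'$ in $L$, and $R$ by $K'R$. A general linear Noether normalization has degree at most $\delta$, so it is separable. In particular, $Y$ is geometrically integral. Adding a linear form which is a primitive element gives a finite birational map from $Y$ onto a hypersurface of degree at most $\delta$. By Lemma~\ref{lem:finite} again, we may assume that $Y=V(f)$, where $f$ is geometrically irreducible of degree at most $\delta$.

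Write $f=g(G_1,\dotsc,G_s)$ as in Lemma~\ref{lem:subalgebra}, with $s\le s(\delta)$. The $G_i$ are algebraically independent forms, so $g$ is geometrically irreducible of degree at most $\delta$. Set $Y_0=V(g)\subseteq\A^s$, so that $Y=G^{-1}(Y_0)$. For large $p$, Lemma~\ref{lem:fibers} shows that \eqref{eq:CRS} applies to $G\colon Y\to Y_0$. The sheaf $\omega_G$ is invertible because the fibers are complete intersections.

By Lemma~\ref{lem:fixed}, the blow-up $\pi_0\colon X_0\to Y_0$ of some ideal is a test model. Its base change $\pi\colon X\to Y$ is the blow-up of the extended ideal, and $\omega_X$ is the tensor product of the pullbacks of $\omega_G$ and $\omega_{X_0}$. Flat base change gives
$$\pi_*\omega_X=\omega_G\otimes G^*\pi_{0*}\omega_{X_0}=\omega_G\otimes G^*\tau(\omega_{Y_0})=\tau(\omega_Y).$$
So $\pi$ is a test model. Finally, $\Q_Y=\omega_G\otimes G^*\Q_{Y_0}$. As $G$ is flat with reduced fibers, the associated points of $\Q_Y$ are generic points of fibers of $G$. Their codimension is at most $\dim Y_0<s(\delta)$.
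\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}\textup{(a)}]
Let $p>p_1(D(e))$. We induct on $N$, allowing $K$ to vary. If $Y$ is irredundant, we apply Propositions~\ref{prop:irredundant} and~\ref{prop:degree}. Otherwise, some projection $Y\to Z$, forgetting a coordinate $x$, is birational. By Proposition~\ref{prop:monotone} and induction, $Z$ has a test model, and so does $Y_x$ if $x$ is transcendental over $K$. We conclude by Proposition~\ref{prop:key}(1). When $e=0$, the irredundant varieties are affine spaces, so no condition on $p$ is needed.
\end{proof}

\subsection{Associated points}

We prove Theorem~\ref{thm:precise}(b) first in characteristic $0$, and then transfer it to positive characteristic. The key estimate extends the fact that a $d$-dimensional hypersurface with a nonzero canonical form has degree at least $d+2$.

\begin{proposition}\label{prop:genus}
Let $K$ have characteristic $0$, and let $Y\subseteq\prod\A^{a_i}_K$ have dimension $d\ge1$. If the canonical bundle of a smooth projective model of $Y$ has a nonzero section, then $e(Y)\ge d+1$.
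\end{proposition}

\begin{proof}
By Proposition~\ref{prop:monotone}, we may assume that $Y$ is irredundant. We discard the factors with $a_i=0$. Let $L_i\subseteq L$ be the subfield generated over $K$ by the $V_j$ with $j\ne i$, and let $Y_i\subseteq\A^{a_i}_{L_i}$ be the generic fiber of the map that forgets the $i$th factor. By restriction, a smooth projective model of $Y_i$ has a nonzero canonical form. So $Y_i\ne\A^{a_i}$. If $Y_i$ had codimension at least $2$, then the primitive element theorem would give $a_i-1$ elements of $V_i$ that generate $L$ over $L_i$, contradicting irredundancy.

Thus $Y_i$ is a hypersurface, of some degree $\mu_i$. We claim that
$$\mu_i\ge a_i+1.$$
For $a_i=1$, this follows from irredundancy. For $a_i\ge2$, it holds because the canonical form gives a nonzero section of $\mathcal O(\mu_i-a_i-1)$ on the projective closure of $Y_i$.

Choose a general basis of each $V_i$. Then each coordinate in $V_i$ has degree $\mu_i$ over the field generated by all the other coordinates. Set $r=N-d\ge1$. If a transcendence basis $B'$ of coordinates omits a coordinate in $V_i$, then adjoining the $r$ missing coordinates one at a time shows that
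\begin{equation}\label{eq:tower}
[L:K(B')]\ge2^{r-1}\mu_i\ge2^{r-1}a_i+1.
\end{equation}

Fix a transcendence basis $B$ of coordinates. Every coordinate is algebraic over the others, so the $r$ fundamental circuits cover all $N$ coordinates. Choose $x\notin B$ with $|\Gamma(x)|\ge N/r$, and let $\bb$ count the elements of $B\cup\{x\}$ in each factor. If $\Gamma(x)$ meets $V_i$, then \eqref{eq:tower} and Proposition~\ref{prop:frames} give $c_{\bb-\uu_i}(Y)-1\ge2^{r-1}a_i$. Summing over these $i$, we get
$$e(Y)\ge2^{r-1}|\Gamma(x)|\ge\frac{2^{r-1}}{r}N\ge N\ge d+1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}\textup{(b)}]
Suppose that $\Q_Y$ has an associated point $y$ of codimension $h>e$. Choose such a counterexample with $N$ minimal, allowing $K$ to vary. If $y$ were not closed, then some coordinate $x$ would be transcendental over $K$ in the residue field of $y$. Then $y$ would lie on $Y_x$, which would be a smaller counterexample. So $y$ is closed, and $\dim Y=h$.

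If $h=1$, then $e=0$, so some linear form $x$ generates $L$. Then $K[x]\subseteq R\subseteq K(x)$, so $Y$ is smooth and $\Q_Y=0$. We may therefore assume that $h\ge2$.

\smallskip

\emph{Characteristic $0$.} Choose a coordinate $x$ which is transcendental over $K$. Let $\overline Y$ be a projective compactification of $Y$ on which $x$ extends to a map $q\colon\overline Y\to\PP^1$, and let $\pi\colon X\to\overline Y$ be a projective resolution. Let $\mathcal T\subseteq\Q_{\overline Y}$ be a nonzero subsheaf supported at $y$, and let $\mathcal F\subseteq\omega_{\overline Y}$ be its preimage. We have an exact sequence
$$0\to q_*\pi_*\omega_X\to q_*\mathcal F\to q_*\mathcal T\to R^1q_*(\pi_*\omega_X).$$
The last term embeds in $R^1(q\circ\pi)_*\omega_X$. Koll\'ar's theorem \cite[Theorem 2.1]{Kollar} says that the higher direct images of the canonical bundle under a surjective map from a smooth projective variety are torsion-free. So $q_*\mathcal F$ surjects onto $q_*\mathcal T\ne0$.

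The sheaf $q_*\mathcal F$ is thus nonzero, and it is torsion-free. Hence $q_*\pi_*\omega_X$ has positive rank. This means that the generic fiber of $X\to\PP^1$, which is a smooth projective model of $Y_x$, has a nonzero canonical form. Since $\dim Y_x=h-1\ge1$, Propositions~\ref{prop:monotone} and~\ref{prop:genus} give $e\ge e(Y_x)\ge h$, a contradiction.

\smallskip

\emph{Positive characteristic.} By part (a), Proposition~\ref{prop:key}(2), and the minimality of $N$, the variety $Y$ is irredundant. If $e=0$, then $Y$ is an affine space, and we are done for every $p$. In general, Propositions~\ref{prop:irredundant} and~\ref{prop:degree} give
$$\deg Y\le D(e)\qquad\text{and}\qquad N\le s(D(e))+\log_2(e+1).$$
As in the proof of Proposition~\ref{prop:degree}, replacing $K$ by $K'$ and $R$ by $K'R$ makes $Y$ geometrically integral. This preserves the bounds above and the inequality $e(Y)\le e$. By Lemma~\ref{lem:finite}, $\Q_Y$ still has a closed associated point.

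Geometrically integral varieties of bounded degree in affine spaces of bounded dimension are parametrized by a scheme of finite type over $\mathbb Z$ \cite[Section 2]{Grothendieck}. Ignoring factors of dimension $0$, there are finitely many ways to group the coordinates into factors. By Noetherian induction, we can divide the parameter scheme into finitely many integral strata so that the following hold on each stratum that dominates $\Spec\mathbb Z$:
\begin{itemize}
\item the dimension and multidegrees of the fibers are constant;
\item the family has a simultaneous projective resolution $\pi$, and the formation of $\omega/\pi_*\omega$ commutes with base change;
\item the set of codimensions of the associated points of $\omega/\pi_*\omega$ on the fibers is constant \cite[Section 9.8]{EGA}.
\end{itemize}
We take $p_0(e)$ to exceed the characteristics of the remaining strata.

Then $Y$ belongs to a stratum as above, so it has a resolution $\pi\colon X\to Y$. By part (a), $Y$ also has a normal test model which dominates $X$. Canonical forms on the smooth variety $X$ pull back to regular forms on this model, so $\pi_*\omega_X=\tau(\omega_Y)$. The geometric generic fiber over the stratum is therefore a counterexample in characteristic $0$, and we have shown that none exists.
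\end{proof}

\subsection{Test ideals and multiplier ideals}\label{ssec:ideals}

Let $k$ have characteristic $p$, and let $\fa\subseteq k[x]$ be a nonzero ideal. The \emph{test ideal} $\tau(\fa^t)$ is the smallest ideal $I$ with $\fa^{\lceil tq\rceil}\subseteq I^{[q]}$, where $q$ is a sufficiently large power of $p$ \cite{BMS}. The \emph{multiplier ideal} $\mathcal J(\fa^t)$ consists of the polynomials $h$ such that $A(v)+v(h)>t\,v(\fa)$ for every divisorial valuation $v$ centered on $\A^N$. Here $A(v)$ is the log discrepancy. The inclusion $\tau(\fa^t)\subseteq\mathcal J(\fa^t)$ always holds \cite{HY}. We obtain the other inclusion by applying our results to a cyclic cover.

\begin{proof}[Proof of Corollary~\ref{cor:ideals}]
Write $t=a/m$ with $m\ge2$, and let $f_1,f_2,\dotsc$ be nonzero generators of $\fa$ of degree at most $\delta$. Adjoin variables $y_0$ and $y_{i\ell}$, for $1\le\ell\le a$, to obtain a polynomial ring $S$ with volume form $\Omega$. Set
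$$F_\ell=\sum_iy_{i\ell}f_i,\qquad f=y_0F_1\dotsb F_a,\qquad Y=V(z^m-f).$$
Then $Y$ is an integral hypersurface whose degree is bounded in terms of $\delta$ and $t$. We take $p>m$ large enough that Proposition~\ref{prop:degree} applies to $Y$.

We have $\omega_Y=\bigoplus_{j=0}^{m-1}Sz^{-j}\Omega$. It contains the $\mathcal O_Y$-submodule
$$M=\bigoplus_{j=0}^{m-1}\tau(f^{j/m})\,z^{-j}\Omega.$$
Given $j$, write $pj'=j+bm$ with $0\le j'<m$ and $b\ge0$. For $u\in\tau(f^{j/m})$, we have $uf^b\in\tau(f^{pj'/m})$, and so
$$C(uz^{-j}\Omega)=z^{-j'}C(uf^b\Omega)\in\tau(f^{j'/m})\,z^{-j'}\Omega.$$
Thus $M$ is preserved by $C$, so it contains $\tau(\omega_Y)$.

Let $h\in\mathcal J(\fa^t)$. We claim that $hz^{-1}\Omega$ is regular along every prime divisor $E$ on a normal test model of $Y$. Granting this, $hz^{-1}\Omega$ lies in $\tau(\omega_Y)\subseteq M$, so $h\in\tau(f^{1/m})$. Since $f\in\fa^aS$, we have $\tau(f^{1/m})\subseteq\tau(\fa^t)S$, and hence $h\in\tau(\fa^t)$.

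To prove the claim, write the restriction of $\ord_E$ to the fraction field of $S$ as $\epsilon v$, where $v$ is the order of vanishing along a divisor over $\Spec S$. The ramification is tame because $m<p$, so
$$\ord_E(hz^{-1}\Omega)+1=\epsilon\big(A(v)+v(h)-v(f)/m\big).$$
We must show that the right side is positive.

The restriction $v_0$ of $v$ to $k(x)$ is divisorial or trivial; in the second case set $A(v_0)=0$. Let $O$ be its valuation ring, and renumber so that $f_1$ generates $\fa O$. Then $y_0,F_1/f_1,\dotsc,F_a/f_1$ are part of a system of polynomial variables for $O[y]$. Together with a uniformizer of $O$, if there is one, they define a simple normal crossings divisor, which is log canonical. Writing $\beta=v(y_0)+\sum_\ell v(F_\ell/f_1)$, we get
$$A(v)\ge A(v_0)+\beta\qquad\text{and}\qquad v(f)/m=t\,v_0(\fa)+\beta/m.$$
If $v_0$ is divisorial, then positivity follows from $A(v_0)+v_0(h)>t\,v_0(\fa)$. If $v_0$ is trivial, it follows from $v(f)/m\le A(v)/m<A(v)$.
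\end{proof}

\end{document}
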